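\documentclass{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}{Remark}

\newcommand\Zset{\mathbb{Z}}
\newcommand\Rset{\mathbb{R}}
\newcommand\Dset{\mathbb{D}}
\newcommand\Esp{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cvl}{\overset{\mathcal L}{\longrightarrow}}
\DeclareMathOperator{\sgn}{sgn}

\title{Necessary and sufficient conditions for the asymptotic normality of quadratic forms for random fields and application to the Whittle contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Necessary and sufficient conditions are proved for the asymptotic normality of Toeplitz quadratic forms of stationary Gaussian fields on $\Zset^d$. The spectral density $f$ and the generating function $g$ are only assumed to be integrable. For $g\geq0$, the standard central limit theorem holds over growing rectangles if and only if the product of the local averages of $f$ and $g$ is bounded and convergent in $L^2$. For $g\geq0$ and an arbitrary growth of the variance, the limit is Gaussian if and only if a Lindeberg condition on Poisson integrals of $f$ and $g$ is satisfied. In dimension $d=1$, a criterion of the same kind covers every real $g$. This answers a question which goes back to Grenander and Szeg\H{o}. We apply these results to the Whittle contrast, and we show that the Fox--Taqqu dichotomy has a second threshold in dimension $d\geq3$.
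\end{abstract}

\section{Introduction}
\label{sec:intro}

Empirical covariances, integrated periodograms and the Whittle contrast are Toeplitz quadratic forms of the observations. To decide when such a form is asymptotically normal is therefore a basic problem of spectral analysis. It goes back to \cite{GS58}, and it is the first of the two questions which organize the survey of \cite{GT22}. The known answers in terms of the spectrum are sufficient conditions, or concern power-law singularities. In this paper we give conditions which are necessary and sufficient, for time series and for random fields.

We work in the following setting. The set $E=[-\pi,\pi]^d$ is identified with the torus, and $dx$ denotes its Lebesgue measure normalized to have mass one. For $\varphi\in L^1(E)$ we put $\hat\varphi_k=\int_E e^{i\langle k,x\rangle}\varphi(x)dx$. Let $X=(X_k)_{k\in\Zset^d}$ be a real centered stationary Gaussian field with spectral density $f$, so that $\Esp(X_0X_k)=\hat f_k$. Let $g$ be real, even and integrable. For a vector $n=(n_1,\dots,n_d)$ of positive integers, set $A_n=\prod_j\{1,\dots,n_j\}$, $N=n_1\cdots n_d$ and
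\begin{equation}\label{qn}
Q_n=\sum_{k\in A_n}\sum_{l\in A_n}\hat g_{k-l}X_kX_l,\qquad \sigma_n^2=\mathrm{Var}(Q_n).
\end{equation}
We write $n\to\infty$ when $\min_j n_j\to\infty$. Two properties have to be distinguished. The first is the \emph{standard central limit theorem}: $fg\in L^2$ and
\begin{equation}\label{tcl}
N^{-1/2}(Q_n-\Esp Q_n)\cvl\mathcal N\Big(0,\ 2\int_E f^2g^2\Big).
\end{equation}
The second is \emph{asymptotic normality}, whatever the order of the variance:
\begin{equation}\label{an}
\sigma_n^{-1}(Q_n-\Esp Q_n)\cvl\mathcal N(0,1).
\end{equation}

For $d=1$, \cite{avram} proved (\ref{tcl}) when $f\in L^p$, $g\in L^q$ and $1/p+1/q\leq1/2$. A zero of $g$ can also compensate for a pole of $f$. If $f$ and $g$ behave like $|x|^{2\alpha}$ and $|x|^{2\beta}$, then
\begin{itemize}
\item (\ref{tcl}) holds for $\alpha+\beta>-1/4$ \citep{FT87};
\item the limit is not Gaussian for $\alpha+\beta<-1/4$ \citep{rosenblatt,FT85,TT90}.
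\end{itemize}
\cite{GiSa05} treated the critical case, and showed that $fg\in L^2$ does not imply (\ref{tcl}). \cite{GiSu90} proved that (\ref{tcl}) follows from the convergence of $\sigma_n^2/N$ to $2\int f^2g^2$. This reduces the problem to the trace of a product of four Toeplitz matrices, but does not tell for which $f$ and $g$ the trace behaves well. A Muckenhoupt condition was used by \cite{solev}. More recently, \cite{GK13} gave sufficient conditions of Lindeberg type for sums of periodogram ordinates, and \cite{BBE26} obtained rates of convergence.

For $d>1$, Avram's theorem was extended by \cite{ginovian99}, and particular cases of compensation were treated by \cite{DLS96} and \cite{boissy}. \cite{LP08} proved a non-central limit theorem for homogeneous singularities, and found an anisotropic model which has a Gaussian limit with a non-standard normalization. Such limits also occur for isotropic fields \citep{MN24}. Lavancier and Philippe pointed out two gaps: no general central limit theorem was available outside $L^2$, and it was not clear how to state the dichotomy between Gaussian and non-Gaussian limits.

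We fill both gaps, with no assumption on the singularities. For $g\geq0$ and any $d$, Theorem \ref{thtcl} characterizes (\ref{tcl}) and Theorem \ref{thmain} characterizes (\ref{an}). Theorem \ref{thsigne} characterizes (\ref{an}) for every real $g$ when $d=1$. For a general $g$ which changes sign in dimension $d>1$, we only obtain sufficient conditions.

The main difficulty is related to two-weight inequalities. For $g\geq0$, the largest eigenvalue of $Q_n$ is the squared norm of a Fourier partial sum between two weighted spaces. It was conjectured, following \cite{sarason}, that norms of this type are controlled by the product of the Poisson integrals of the weights. This is false \citep{nazarov}. We show that such a control does hold, in any dimension, up to a power of the logarithm of the ratio between a Schatten norm and the operator norm. This loss has no effect on the question of asymptotic normality.

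Section \ref{sec:conv} contains the three theorems, some models to which they apply, and the proofs. Section \ref{sec:whittle} is devoted to power-law models and to the Whittle contrast.

\section{Convergence of quadratic forms}
\label{sec:conv}

We write $a\lesssim b$ if $a\leq Cb$ for some constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The constants denoted by $C_d$ depend only on $d$.

\subsection{Standard central limit theorem}

For $h\in(0,\pi]^d$, let $\varphi_h(x)$ be the average of $\varphi$ over the rectangle $x+\prod_j[-h_j,h_j]$. We consider the condition
\[
\textrm{{\bf (C):}}\qquad \sup_h\big\|f_h\,|g|_h\big\|_{L^2}<\infty\quad\textrm{and}\quad f_h\,|g|_h\longrightarrow f|g|\ \textrm{ in $L^2$ as $h\to0$}.
\]

\begin{theo}\label{thtcl}
The following statements are equivalent.
\begin{itemize}
\item[(i)] Condition {\bf (C)} holds.
\item[(ii)] The pair $(f,|g|)$ satisfies the standard central limit theorem as $n\to\infty$.
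\item[(iii)] Every pair of even functions $(f',g')$ such that $0\leq f'\leq f$ and $|g'|\leq|g|$ satisfies the standard central limit theorem as $n\to\infty$.
\end{itemize}
Moreover, if $g\geq0$, then $\sup_n\sigma_n^2/N\asymp\sup_h\int_E(f_hg_h)^2$, with constants depending only on $d$.
\end{theo}

Thus {\bf (C)} is the weakest condition on the size of $f$ and $g$ which implies (\ref{tcl}). Since $\varphi_h\to\varphi$ in $L^1$, the product $f_h|g|_h$ always tends to $f|g|$ in measure. Hence, for $d=1$, {\bf (C)} simply reads
\[
\lim_{h\to0}\int_E\big(f_h\,|g|_h\big)^2=\int_Ef^2g^2<\infty .
\]

\subsection{Main result: the dichotomy between Gaussian and non-Gaussian limits}

Here $n$ runs through an arbitrary sequence, for instance that of cubes, along which $\sigma_n>0$. Let $\lambda_n$ be the largest modulus of an eigenvalue of the product of the matrices $(\hat f_{k-l})_{k,l\in A_n}$ and $(\hat g_{k-l})_{k,l\in A_n}$. Let $\Dset$ be the open unit disc. For $z\in\Dset^d$, the Poisson kernel and the Poisson integral are
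\[
P_z(x)=\prod_{j=1}^d\frac{1-|z_j|^2}{|e^{ix_j}-z_j|^2},\qquad P\varphi(z)=\int_EP_z(x)\varphi(x)dx .
\]
For $g\geq0$ we define
\begin{equation}\label{Lambda}
\Lambda_n=\sup_{z\in\Dset^d}\iint_{E^2}P_z(x)f(x)\,P_z(t)g(t)\prod_{j=1}^d\big|1-e^{in_j(x_j-t_j)}\big|^2dxdt .
\end{equation}

\begin{theo}\label{thmain}
Let $g\geq0$. Then $Q_n$ is asymptotically normal if and only if
\[
\textrm{{\bf (L):}}\qquad \delta_n:=\Lambda_n/\sigma_n\longrightarrow0 .
\]
More precisely, for every $n$,
\begin{equation}\label{encadre}
8^{-d}\Lambda_n\leq\lambda_n\leq C_d\,\Lambda_n\Big(1+\log\frac{\sigma_n}{\lambda_n}\Big)^{4d},
\end{equation}
and the total variation distance between the two laws in (\ref{an}) is at most $C_d\,\delta_n\log^{4d}(2+1/\delta_n)$. If {\bf (L)} fails, the left-hand side of (\ref{an}) has a non-Gaussian limit along a subsequence.
\end{theo}

Condition {\bf (L)} plays the role of Lindeberg's condition. When $1-|z_j|$ is of order $1/n_j$ for all $j$, the integral in (\ref{Lambda}) measures the contribution of a single Fourier frequency. The points which lie deeper in $\Dset^d$ measure the leakage between frequency bands caused by the boundary of $A_n$. In practice, the oscillating factor can be removed. Put
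\[
\Lambda_n^*=\max\big\{Pf(z)\,Pg(z):\ |z_j|\leq1-1/n_j,\ j=1,\dots,d\big\}.
\]

\begin{prop}\label{propharm}
Let $g\geq0$. Then $\Lambda_n\leq C_d\Lambda_n^*$ and $\Lambda_n^*\leq C_d\max_{m\leq n}\lambda_m$, where $m\leq n$ is meant coordinatewise. Consequently, $\Lambda_n^*=o(\sigma_n)$ implies (\ref{an}). The converse holds for the full sequence $n=1,2,\dots$ if $d=1$, $\sigma_n\to\infty$ and $\max_{m\leq n}\sigma_m=O(\sigma_n)$.
\end{prop}

When $g$ changes sign, cancellations have to be taken into account. Let
\begin{gather*}
K_n(x,y)=\sum_{k,l\in A_n}\hat g_{k-l}\,e^{i\langle k,x\rangle-i\langle l,y\rangle},\qquad G_n(x,y)=K_n(x,y)\prod_{j=1}^d(e^{ix_j}-e^{iy_j}),\\
\Delta_n^2=\sup_{z\in\Dset^d}\iint_{E^2}P_z(x)f(x)\,P_z(y)f(y)\,|G_n(x,y)|^2dxdy .
\end{gather*}
For $d=1$, summing along the diagonals $k-l=m$ gives
\[
|G_n(x,y)|=\Big|\big(S_n(x)+S_n(y)\big)\sin\frac{n(x-y)}2-\big(\tilde S_n(x)-\tilde S_n(y)\big)\cos\frac{n(x-y)}2\Big|,
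\]
where $S_n(x)=\sum_{|m|<n}\hat g_m\cos(mx)$ and $\tilde S_n(x)=\sum_{|m|<n}\hat g_m\sin(|m|x)$ are the partial sums of the Fourier series of $g$ and of the conjugate series.

\begin{theo}\label{thsigne}
Let $g$ be real, even and integrable. If $d=1$, then $Q_n$ is asymptotically normal if and only if $\Delta_n=o(\sigma_n)$.

If $d>1$, this condition is sufficient. It is also necessary when $g$ is a finite sum of products of functions of one variable.
\end{theo}

The proofs are given in Sections \ref{sec:prelim} to \ref{sec:preuve2}.

\subsection{Some classes of models satisfying condition {\bf (C)}}
\label{sec:models}

Because of the convergence in measure, {\bf (C)} holds as soon as $f_h|g|_h$ is dominated by a family which is bounded and convergent in $L^2$. In particular, {\bf (C)} is preserved when $f$ and $|g|$ are decreased. The classical spectral conditions are then easily recovered.
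\begin{itemize}
\item The condition $1/p+1/q\leq1/2$ of \cite{avram} and \cite{ginovian99} implies {\bf (C)} by H\"older's inequality.
\item For $d=1$, the condition $\int f^2(x)g^2(x-u)dx\to\int f^2g^2<\infty$ as $u\to0$ \citep{GiSu90} implies {\bf (C)}, since $(\varphi_h)^2\leq(\varphi^2)_h$.
\item Let $d=1$, $f(x)\leq F(|x|)$ and $|g(x)|\leq G(|x|)$, where $F$ and $G$ are positive and continuous on $(0,2\pi]$, and regularly varying at $0$ with indices larger than $-1$. Karamata's theorem gives $f_h(x)|g|_h(x)\lesssim(FG)(|x|+h)$, so {\bf (C)} holds if $FG\in L^2$. This is the setting of \cite{FT87} and \cite{GiSa05}.
\item Condition {\bf (C)} is stable under tensor products, as considered by \cite{boissy}.
\item If $|g|\lesssim1/f$, then {\bf (C)} follows from the Muckenhoupt condition $f_h\,(1/f)_h\lesssim1$.
\end{itemize}

The next lemma allows compensation along oblique lines or hyperplanes. For $p\in\Zset^d\setminus\{0\}$, let $\rho_p(x)=|1-e^{i\langle p,x\rangle}|$. We write $a^-=\max(-a,0)$.

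\begin{lem}\label{lemplans}
Assume that $f\lesssim\prod_{i=1}^m\rho_{p_i}^{2\alpha_i}$ and $|g|\lesssim\prod_{i=1}^m\rho_{p_i}^{2\beta_i}$, with $\sum\alpha_i^-<1/2$ and $\sum\beta_i^-<1/2$. If $w=\prod_i\rho_{p_i}^{-2(\alpha_i+\beta_i)^-}$ belongs to $L^2$, then {\bf (C)} holds.
\end{lem}

\begin{proof}
Let $R=x+\prod_j[-h_j,h_j]$ and $-1<s<0$. The average of $\rho_p^s$ over $R$ is at most a constant times $(\sup_R\rho_p)^s$, as one sees by integrating first in a coordinate for which $|p_j|h_j$ is maximal. H\"older's inequality, with $s=-2\sum\alpha_i^-$, gives $f_h(x)\lesssim\prod_i(\sup_R\rho_{p_i})^{2\alpha_i}$. The same holds for $|g|$ with the exponents $\beta_i$. Hence $f_h|g|_h\lesssim w$.
\end{proof}

\subsection{Preliminaries to the proofs}
\label{sec:prelim}

For an operator $U$ on $L^2(E)$, we denote by $\|U\|$ its norm and by $\|U\|_p$ the $\ell^p$ norm of its singular values. We use the following standard facts \citep{simon}. Singular values do not increase under multiplication by a contraction. We have $\|UV\|_2\leq\|U\|_4\|V\|_4$ and, for any orthonormal systems $(v_i)$ and $(w_i)$,
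\begin{equation}\label{pinch}
\sum_i|\langle Uw_i,v_i\rangle|^4\leq\|U\|_4^4 .
\end{equation}
If $U$ has a kernel $u\in L^2(E^2)$, then
\begin{equation}\label{cycle}
\|U\|_4^4=\int_{E^4}u(x,t)\overline{u(x',t)}u(x',t')\overline{u(x,t')}\,dxdtdx'dt',
\end{equation}
so that $\|U\|_4$ can only increase when $u$ is replaced by a majorant of $|u|$.

Let $D_n(u)=\sum_{k\in A_n}e^{i\langle k,u\rangle}$. We denote by $U_n$ the operator with kernel
\[
\sqrt{f(x)}\,D_n(x-t)\sqrt{|g(t)|},
\]
and we put $s_n(f,g)=\|U_n\|_4^2$. The self-adjoint operator $B_n=U_n\sgn(g)U_n^*$ has kernel $\sqrt{f(x)}K_n(x,y)\sqrt{f(y)}$. If $V$ maps $(c_k)_{k\in A_n}$ to $\sqrt f\sum c_ke^{i\langle k,\cdot\rangle}$, then $V^*V=(\hat f_{k-l})$ and $B_n=V(\hat g_{k-l})V^*$. Therefore $Q_n$ has the law of $\sum_i\nu_i\xi_i^2$, where the $\nu_i$ are the eigenvalues of $B_n$ and the $\xi_i$ are independent standard Gaussian variables. In particular
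\[
\sigma_n^2=2\|B_n\|_2^2,\qquad\lambda_n=\|B_n\|,
\]
and for $g\geq0$ we have $\sigma_n=\sqrt2\,s_n(f,g)$ and $\lambda_n=\|U_n\|^2$.

If $A_n$ is translated, $U_n$ is multiplied on both sides by unitary operators. The triangle inequality can thus be applied to $U_n$ whenever $\1_{A_n}$ is written as a signed sum of indicators of rectangles.

We also recall some properties of the second Wiener chaos \citep[Chapters 2 and 5]{NP12}. All $L^p$ norms are equivalent on it, so convergence in law implies convergence of all moments. The fourth cumulant of $Q_n$ is $48\sum\nu_i^4$. The total variation distance between the laws in (\ref{an}) is at most $2\sigma_n^{-2}(8\sum\nu_i^4)^{1/2}\leq4\lambda_n/\sigma_n$. Hence
\begin{equation}\label{critere}
\textrm{(\ref{an}) holds}\quad\Longleftrightarrow\quad\lambda_n=o(\sigma_n),
\end{equation}
and otherwise some subsequence has a limit with a positive fourth cumulant.

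\subsection{Proof of Theorem \ref{thtcl}}
\label{sec:preuve1}

We first compare $U_n$ with the local averages.

\begin{lem}\label{lemmoy}
Let $g\geq0$.

(i) For $k\in\{0,1,\dots\}^d$, put $|k|=\sum k_j$ and $h(k,n)_j=\pi\min(1,3\cdot2^{k_j}/n_j)$. Then
\[
N^{-1/4}\|U_n\|_4\leq C_d\sum_k2^{-|k|/4}\,\big\|f_{h(k,n)}\,g_{h(k,n)}\big\|_{L^2}^{1/2}.
\]
The same bound holds when $D_n$ is replaced by $|D_n|$.

(ii) Put $h(n)_j=\pi/(2n_j)$ if $n_j\geq2$, and $h(n)_j=\pi$ if $n_j=1$. Let $(\tau_i)$ be the singular values of $U_n$ and $\psi_n=\pi^{-d}(f_{h(n)}g_{h(n)})^{1/2}$. Then $\sup\psi_n\leq\|U_n\|$ and, for all $M\geq0$,
\[
N\int_E(\psi_n-M)_+^4\leq\sum_i(\tau_i-M)_+^4 .
\]
\end{lem}

\begin{proof}
Let $R_h$ be the image of $\prod_j[-h_j,h_j]$ in the torus, and $v(h)$ its measure.

(i) Let $W_h$ have kernel $v(h)^{-1}\sqrt{f(x)}\,\1_{R_h}(x-t)\sqrt{g(t)}$. If the integrand of (\ref{cycle}) for $W_h$ is not zero, the four points lie in $y+R_{3h}$ for every $y\in x+R_h$. Integrating in $y$, we get
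\[
\|W_h\|_4^4\leq v(h)^{-5}v(3h)^4\int_E(f_{3h}g_{3h})^2\leq\frac{3^{4d}}{v(h)}\int_E(f_{3h}g_{3h})^2,
\]
where the coordinates of $3h$ are truncated at $\pi$. Next,
\[
|D_n(u)|\leq\prod_j\min(n_j,\pi/|u_j|)\leq2^d\sum_hv(h)^{-1}\1_{R_h}(u),
\]
where the sum is over $h_j=\pi\min(1,2^{k_j}/n_j)$ with $1\leq 2^{k_j}<2n_j$. For these $h$ we have $v(h)\geq2^{|k|-d}/N$. The result follows from (\ref{cycle}) and the triangle inequality.

(ii) Let $h=h(n)$ and $R=y+\prod_j[-h_j,h_j]$. For $x,t\in R$ and $u=x-t$,
\[
D_n(u)=e(x)\overline{e(t)}\prod_j\frac{\sin(n_ju_j/2)}{\sin(u_j/2)},\qquad e(x)=\prod_je^{i(n_j+1)x_j/2},
\]
and the product of the ratios of sines is at least $(2/\pi)^dN$. If $\psi_n(y)>0$, let $v_y$ and $w_y$ be the functions $e\sqrt f\,\1_R$ and $e\sqrt g\,\1_R$ normalized in $L^2$. Since $Nv(h)\geq2^{-d}$,
\[
\langle U_nw_y,v_y\rangle\geq(2/\pi)^dNv(h)\big(f_h(y)g_h(y)\big)^{1/2}\geq\psi_n(y).
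\]
This proves the first claim. By truncating the singular values, write $U_n=U'+U''$ with $\|U'\|\leq M$ and $\|U''\|_4^4=\sum(\tau_i-M)_+^4$. Then $(\psi_n(y)-M)_+\leq|\langle U''w_y,v_y\rangle|$. The torus is tiled by $1/v(h)\geq N$ translates of $R$. We apply (\ref{pinch}) to $U''$ and to the vectors attached to the tiles, and we average over the translations of the tiling.
\end{proof}

When $f$ and $g$ are bounded, we have the classical relations
\begin{equation}\label{szego}
\|U_n\|^2\leq\|f\|_\infty\|g\|_\infty,\qquad\lim_{n\to\infty}N^{-1}\|B_n\|_2^2=\int_Ef^2g^2 .
\end{equation}
Indeed, $D_n(x-t)$ is the kernel of an orthogonal projection $\Pi_n$, and $B_n=\sqrt f\,\Pi_ng\,\Pi_n\sqrt f$. For bounded $\varphi$,
\[
\|\Pi_n\varphi-\varphi\Pi_n\|_2^2=\sum_k|\hat\varphi_k|^2\,\#\big(A_n\triangle(A_n+k)\big)=o(N).
\]
Hence $\|B_n-fg\Pi_n\|_2^2=o(N)$, while $\|fg\Pi_n\|_2^2=N\int f^2g^2$.

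\begin{lem}\label{lemtronc}
Assume that $fg\in L^2$. Let $(F_M)$ be an increasing sequence of sets which exhausts $E$ up to a null set, such that $f$ and $g$ are bounded on each $F_M$. If, along a sequence $n\to\infty$,
\[
\lim_{M\to\infty}\limsup_nN^{-1/2}\big[s_n(f\1_{F_M^c},g)+s_n(f,g\1_{F_M^c})\big]=0,
\]
then (\ref{tcl}) holds along this sequence.
\end{lem}

\begin{proof}
Let $U_n^M$ and $B_n^M$ be the operators associated with $f\1_{F_M}$ and $g\1_{F_M}$. Since $U_n-U_n^M=\1_{F_M^c}U_n+\1_{F_M}U_n\1_{F_M^c}$, we have
\[
\lim_M\limsup_nN^{-1/4}\|U_n-U_n^M\|_4=0.
\]
By (\ref{szego}), $\lim_nN^{-1}\|U_n^M\|_4^4\leq\int f^2g^2$. The inequality
\[
\|B_n-B_n^M\|_2\leq\|U_n-U_n^M\|_4\big(\|U_n\|_4+\|U_n^M\|_4\big)
\]
then gives $\lim_M\limsup_nN^{-1/2}\|B_n-B_n^M\|_2=0$. Using (\ref{szego}) again, we obtain $\sigma_n^2/N\to2\int f^2g^2$ and $\lambda_n=o(\sqrt N)$. We conclude by (\ref{critere}), the case $\int f^2g^2=0$ being immediate.
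\end{proof}

\begin{proof}[Proof of Theorem \ref{thtcl}]
For each $h\in(0,\pi]^d$ there is $n$ such that $h\leq h(n)\leq4h$. Then
\begin{equation}\label{compare}
(f_h|g|_h)^{1/2}\leq C_d\,\psi_n,
\end{equation}
and $n\to\infty$ as $h\to0$. The last assertion of the theorem follows from this and from Lemma \ref{lemmoy} with $M=0$. In the rest of the proof, $F_M=\{f\leq M,\ |g|\leq M\}$.

Assume (i). Since {\bf (C)} is inherited by smaller functions, it is enough for (iii) to treat $(f,g)$ itself. The pairs $(f\1_{F_M^c},g)$ and $(f,g\1_{F_M^c})$ satisfy {\bf (C)}, and $h(k,n)\to0$ for fixed $k$. By dominated convergence in the series of Lemma \ref{lemmoy}~(i), the upper limit in Lemma \ref{lemtronc} is at most $C_d\|fg\1_{F_M^c}\|_{L^2}$, which tends to zero. This proves (iii), and (iii) contains (ii).

Assume (ii). We may suppose that $g\geq0$. Convergence in law implies convergence of the variances, so
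\begin{equation}\label{var}
N^{-1}\|U_n\|_4^4\longrightarrow\int_Ef^2g^2<\infty .
\end{equation}
In particular there is an integer $n_0$ such that $\|U_n\|_4^4\lesssim N$ when $\min_jn_j\geq n_0$. For an arbitrary $n$, the identity
\[
\1_{A_n}=\bigotimes_{j=1}^d\big(\1_{[1,n_j+n_0]}-\1_{[n_j+1,n_j+n_0]}\big)
\]
expresses $\1_{A_n}$ through $2^d$ rectangles, with sides at least $n_0$ and with at most $(1+n_0)^dN$ points. Hence $\|U_n\|_4^4\lesssim N$ for all $n$, which gives the first half of {\bf (C)}.

Let $(\tau_i^M)$ be the singular values of $U_n^M=\1_{F_M}U_n\1_{F_M}$, both sequences being arranged in decreasing order. We have $\tau_i^M\leq\min(\tau_i,M)$, and so
\[
(\tau_i-M)_+^4\leq(\tau_i-\tau_i^M)^4\leq\tau_i^4-(\tau_i^M)^4 .
\]
By Lemma \ref{lemmoy}~(ii), (\ref{szego}) and (\ref{var}),
\[
\limsup_{n\to\infty}\int_E(\psi_n-M)_+^4\leq\int_{F_M^c}f^2g^2\xrightarrow[M\to\infty]{}0 .
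\]
In view of (\ref{compare}), the functions $(f_hg_h)^2$ are uniformly integrable along any sequence $h\to0$. Since $f_hg_h\to fg$ in measure, the convergence holds in $L^2$.
\end{proof}

\subsection{Proofs of Theorems \ref{thmain} and \ref{thsigne} and of Proposition \ref{propharm}}
\label{sec:preuve2}

For $\zeta\in\Dset$ and $x\in\Rset$, let
\[
b_\zeta(x)=\frac{e^{ix}-\zeta}{1-\bar\zeta e^{ix}},\qquad k_\zeta(x)=\frac{(1-|\zeta|^2)^{1/2}}{1-\bar\zeta e^{ix}} .
\]
Then $|b_\zeta|=1$, $|k_\zeta|^2=P_\zeta$ and
\begin{equation}\label{blaschke}
b_\zeta(x)-b_\zeta(t)=(e^{ix}-e^{it})\,k_\zeta(x)k_\zeta(t).
\end{equation}
Let $U$ be an operator with kernel $u\in L^2(E^2)$. For $z\in\Dset^d$, we denote by $U^z$ the operator with kernel
\[
u(x,t)\prod_{j=1}^d\big(b_{z_j}(x_j)-b_{z_j}(t_j)\big).
\]
It is obtained from $U$ by taking $d$ commutators with unitary operators, so
\begin{equation}\label{commut}
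\|U^z\|\leq2^d\|U\|.
\end{equation}
Such commutators are the classical tool for proving that the Poisson condition is necessary in two-weight inequalities, an argument due to Treil \citep[see][]{sarason}. The key step here is an inequality in the opposite direction.

\begin{prop}\label{propcle}
For every operator $U\neq0$ with kernel in $L^2(E^2)$,
\[
\|U\|\leq C_d\Big(1+\log\frac{\|U\|_4}{\|U\|}\Big)^{2d}\sup_{z\in\Dset^d}\|U^z\|_2 .
\]
\end{prop}

Its proof rests on the next lemma. The lemma combines a partition into small diagonal blocks, as in the theory of triangular truncation \citep{GK70}, with the dyadic splitting of Rademacher and Menshov.

\begin{lem}\label{lemcoupe}
Let $\phi:E\to\Rset$ be measurable, with level sets of measure zero. Let $W\neq0$ be an operator with $\kappa=\|W\|_4/\|W\|<\infty$, and put $L=\lceil\log_2(1+16\kappa^4)\rceil$. There exists $s\in\Rset$ such that one of the operators
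\[
\1_{\{\phi\leq s\}}W\1_{\{\phi>s\}},\qquad\1_{\{\phi>s\}}W\1_{\{\phi\leq s\}}
\]
has norm at least $\|W\|/(2L)$.
\end{lem}

\begin{proof}
For two intervals $J$ and $J'$, write $W_{J,J'}=\1_{\{\phi\in J\}}W\1_{\{\phi\in J'\}}$. Since $W$ is compact and the level sets are null, $\|W_{J,J}\|$ depends continuously on the endpoints of $J$ in $[-\infty,\infty]$. Starting from $-\infty$, we choose consecutive intervals $J_1,J_2,\dots$ with $\|W_{J_i,J_i}\|=\|W\|/2$, until the remaining half-line $J$ satisfies $\|W_{J,J}\|\leq\|W\|/2$. By (\ref{pinch}), this happens after at most $16\kappa^4$ steps. Adding empty intervals if necessary, we obtain a partition of $\Rset$ into $2^L$ consecutive intervals $J_i$ with $\|W_{J_i,J_i}\|\leq\|W\|/2$.

We view these intervals as the leaves of a binary tree. Let $\mathcal J_l$ be the family of the $2^l$ intervals at depth $l$, and let $J^\circ$ be the sibling of $J$. Then
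\[
W=\sum_iW_{J_i,J_i}+\sum_{l=1}^L\ \sum_{J\in\mathcal J_l}W_{J,J^\circ}.
\]
In the first sum, and in each inner sum, the terms act on mutually orthogonal subspaces and have mutually orthogonal ranges. The norm of such a sum is the largest norm of its terms. Hence $\|W\|\leq\|W\|/2+L\max\|W_{J,J^\circ}\|$. We take for $s$ the common endpoint of a maximizing pair $J,J^\circ$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propcle}]
We apply Lemma \ref{lemcoupe} twice for each coordinate, starting with $W=U$. After each application, $W$ is replaced by the block given by the lemma. The norm $\|W\|_4$ does not increase, so $\kappa$ is multiplied by at most $2L$, and $1+\log\kappa$ is multiplied by at most an absolute constant. After $2d$ steps we obtain an operator $W=\1_FU\1_{F'}$ such that
\begin{equation}\label{perte}
\|U\|\leq C_d\big(1+\log(\|U\|_4/\|U\|)\big)^{2d}\,\|W\| .
\end{equation}

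Let us specify the two steps for the coordinate $j$. We first use $\phi(x)=\tan(x_j/2)$, which gives a threshold $a$. We then use $\phi(x)=|\tan(x_j/2)-a|$, which gives a threshold $s$. It is positive because the block is not zero. For $x\in F$ and $t\in F'$, put $y=\tan(x_j/2)$ and $y'=\tan(t_j/2)$. These two numbers lie on opposite sides of $a$ and, up to exchanging them, $|y-a|\leq s\leq|y'-a|$. With $w=a+is$, it follows that
\[
\Big|\frac{y-w}{y-\bar w}-\frac{y'-w}{y'-\bar w}\Big|=\frac{2s\,|y-y'|}{|y-\bar w|\,|y'-\bar w|}\geq\frac{2s\,|y'-a|}{\sqrt2s\cdot\sqrt2|y'-a|}=1 .
\]
The map $\zeta\mapsto i(1-\zeta)/(1+\zeta)$ sends $e^{ix_j}$ to $y$, and $\Dset$ onto the upper half-plane. Its composition with $y\mapsto(y-w)/(y-\bar w)$ is an automorphism of $\Dset$. On the circle, it is thus equal to $b_{z_j}$ for some $z_j\in\Dset$, up to a constant of modulus one. Therefore $|b_{z_j}(x_j)-b_{z_j}(t_j)|\geq1$ almost everywhere on $F\times F'$.

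This holds for every $j$. Hence $\|W\|\leq\|W\|_2\leq\|U^z\|_2$, and (\ref{perte}) concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
By (\ref{blaschke}), the kernel of $U_n^z$ is
\[
\sqrt{f(x)g(t)}\ \prod_{j=1}^de^{ix_j}\big(e^{in_j(x_j-t_j)}-1\big)k_{z_j}(x_j)k_{z_j}(t_j).
\]
Thus $\Lambda_n=\sup_z\|U_n^z\|_2^2$, and $U_n^z$ has rank at most $2^d$. By (\ref{commut}),
\[
\|U_n^z\|_2^2\leq2^d\|U_n^z\|^2\leq8^d\lambda_n .
\]
This is the lower bound in (\ref{encadre}). The upper bound is Proposition \ref{propcle}, because $\|U_n\|_4^2/\|U_n\|^2=\sigma_n/(\sqrt2\lambda_n)$. Together they give
\[
8^{-d}\delta_n\leq\lambda_n/\sigma_n\leq C_d\,\delta_n\log^{4d}(2+1/\delta_n).
\]
All the assertions now follow from (\ref{critere}) and the facts recalled with it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thsigne}]
By (\ref{blaschke}), $\Delta_n=\sup_z\|B_n^z\|_2$. Since $\|B_n\|_4\leq\sigma_n$, Proposition \ref{propcle} yields
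\[
\frac{\lambda_n}{\sigma_n}\Big(1+\log\frac{\sigma_n}{\lambda_n}\Big)^{-2d}\leq C_d\,\frac{\Delta_n}{\sigma_n}.
\]
So $\Delta_n=o(\sigma_n)$ implies $\lambda_n=o(\sigma_n)$, in any dimension.

Conversely, let $d=1$. For any integrable $g$, even or not,
\[
e^{-iy}G_n(x,y)=\sum_{k,l=2}^{n+1}\hat g_{k-l}e^{ikx-ily}-\sum_{k,l=1}^n\hat g_{k-l}e^{ikx-ily}.
\]
Only the terms where $k$ or $l$ belongs to $\{1,n+1\}$ remain, so the kernel $G_n$ has rank at most $4$. In dimension $d$, if $g$ is a sum of $q$ products of functions of one variable, then $G_n$ has rank at most $4^dq$, and so has $B_n^z$. By (\ref{commut}), $\Delta_n^2\leq16^dq\,\lambda_n^2$. We conclude by (\ref{critere}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{propharm}]
For the first inequality, it is enough to find, in one variable and for each $\zeta\in\Dset$, a point $\zeta'$ with $|\zeta'|\leq1-1/n$ such that
\[
P_\zeta(x)P_\zeta(t)\,|1-e^{in(x-t)}|^2\lesssim P_{\zeta'}(x)P_{\zeta'}(t).
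\]
If $\eta=1-|\zeta|\geq1/n$, take $\zeta'=\zeta$. Otherwise take $\zeta'=(1-1/n)\zeta/|\zeta|$. Let $u\leq u'$ be the distances on the circle from $x$ and $t$ to $\arg\zeta$, in increasing order. The left-hand side is at most a constant times
\[
\frac{\eta^2}{(\eta+u)^2}\cdot\frac{\min(1,nu')^2}{(\eta+u')^2}\lesssim\frac{n^{-2}}{(1/n+u)^2}\cdot\frac1{(1/n+u')^2}\asymp P_{\zeta'}(x)P_{\zeta'}(t).
\]

For the second inequality, let $r_j=1-1/n_j$. Let $m_1,\dots,m_d$ be independent geometric variables on $\{1,2,\dots\}$ with means $n_1,\dots,n_d$. The expectation $\bar U$ of $U_m$ has kernel
\[
\sqrt{f(x)g(t)}\ \prod_{j=1}^d\frac{e^{ix_j}}{e^{it_j}-r_je^{ix_j}} .
\]
The set $A_m$ can be cut into at most $\prod_j(1+m_j/n_j)$ rectangles with sides at most $n_j$. Hence $\|\bar U\|^2\leq4^d\max_{m\leq n}\lambda_m$. For $|z_j|\leq r_j$, we multiply the kernel of $\bar U$ by the $d$ factors
\begin{multline*}
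(e^{it_j}-r_je^{ix_j})\,k_{z_j}(x_j)k_{z_j}(t_j)\\=n_j^{-1}e^{it_j}k_{z_j}(x_j)k_{z_j}(t_j)-r_j\big(b_{z_j}(x_j)-b_{z_j}(t_j)\big).
\end{multline*}
Since $|k_{z_j}|^2\leq2n_j$, each factor multiplies the operator norm by at most $4$. The result is an operator of rank one with squared norm $Pf(z)Pg(z)$. Thus $\Lambda_n^*\leq64^d\max_{m\leq n}\lambda_m$.

Finally, under the last assumptions of the proposition, $\lambda_n=o(\sigma_n)$ implies $\max_{m\leq n}\lambda_m=o(\sigma_n)$.
\end{proof}

\section{Convergence of the Whittle contrast}
\label{sec:whittle}

At the true value of the parameter, the random part of the Whittle contrast is $Q_n/N$ with $g=1/f$. Since $fg=1$, one might expect (\ref{tcl}) to hold with variance $2$ whenever $1/f$ is integrable. We show that this fails even for power-law models, and we find the exact thresholds. No taper is applied to the data.

From now on, $n$ is an integer, $A_n=\{1,\dots,n\}^d$ and $N=n^d$. For non-negative functions, $s_n(f,g)$ is symmetric in $f$ and $g$, and invariant under a common translation. It is monotone and subadditive in each argument, because $U_nU_n^*$ is linear in $g$. It is multiplicative under tensor products. We also use that, in one variable and for $|s|<1$,
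\begin{equation}\label{puiss}
P(|\cdot|^s)(\zeta)\asymp|1-\zeta|^s,
\end{equation}
which follows from $\mathrm{Re}\,(1-\zeta)^s\asymp|1-\zeta|^s$.

\subsection{Isotropic models in dimension $d$}

\begin{prop}\label{propiso}
Let $\alpha,\beta>-d/2$, $f\asymp|x|^{2\alpha}$ and $g\asymp|x|^{2\beta}$ on $E$. Then $Q_n$ is asymptotically normal if and only if
\begin{equation}\label{region}
\alpha+\beta\geq-\frac d4\qquad\textrm{and}\qquad\min(\alpha,\beta)>-\frac{d+2}4 .
\end{equation}
If both inequalities are strict, (\ref{tcl}) holds for all $f\lesssim|x|^{2\alpha}$ and $|g|\lesssim|x|^{2\beta}$.
\end{prop}

The second condition in (\ref{region}) is automatic for $d\leq2$. For $d\geq3$, it shows that a strong pole cannot be compensated by a zero of any order. In particular, for $f\asymp|x|^{2\alpha}$ with $|\alpha|<d/2$, the Whittle contrast is asymptotically normal if and only if $|\alpha|<(d+2)/4$.

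\begin{proof}
By symmetry we assume that $\alpha\leq\beta$. Write $s_n=s_n(|x|^{2\alpha},|x|^{2\beta})$ and $\ell_n=n^{-1}\int_{1/n}^\pi t^{2\beta-2}dt$. The order of $\ell_n$ is $n^{-2\beta}$, $n^{-1}\log n$ or $n^{-1}$, according as $\beta<1/2$, $\beta=1/2$ or $\beta>1/2$.

\emph{Upper bounds for the variance.} If $\alpha\geq0$, then $s_n\lesssim n^{d/2}$. If $\beta\leq0$, we bound the two functions by $\prod|x_j|^{2\alpha/d}$ and $\prod|x_j|^{2\beta/d}$. Lemma \ref{lemmoy}~(i) gives
\begin{equation}\label{maj1}
s_n\lesssim n^{d/2}\Big\|\prod_j(|x_j|+1/n)^{2(\alpha+\beta)/d}\Big\|_{L^2}\lesssim n^{d/2}+n^{-2\alpha-2\beta},
\end{equation}
provided that $\alpha+\beta\neq-d/4$.

Let now $\alpha<0<\beta$. We use $|x|^{2\beta}\lesssim\sum_j|x_j|^{2\beta}$ and $|x|^{2\alpha}\lesssim\sum_r r^{2\alpha}\1_{[-r,r]^d}(x)$, where $r=\pi,\pi/2,\pi/4,\dots$ This reduces the estimate to tensor products. In one variable, let $\chi_r=\1_{[-r,r]}$. For $r<1/n$, the inequality $\|U\|_4\leq\|U\|_2$ gives
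\[
s_n(\chi_r,1)\lesssim nr,\qquad s_n(\chi_r,|t|^{2\beta})\lesssim nr\,\ell_n .
\]
For $r\geq1/n$, we use $\|U\|_4^2\leq\|U\|\,\|U\|_2$, and then we separate $|t|\leq2r$ from $|t|>2r$. We get
\[
s_n(\chi_r,1)\lesssim(nr)^{1/2},\qquad s_n(\chi_r,|t|^{2\beta})\lesssim r^{2\beta}(nr)^{1/2}+r\int_r^\pi t^{2\beta-2}dt .
\]
The last term is at most $nr\,\ell_n$, and it is absorbed by the previous one if $\beta<1/2$. Since $2\alpha+d>0$, summing over $r$ yields
\begin{equation}\label{maj2}
s_n\lesssim n^{d/2}\sum_{r\geq1/n}r^{2\alpha+2\beta+d/2}+n^{-2\alpha}\ell_n\Big(1+\1_{\{\beta\geq1/2\}}\sum_{r\geq1/n}(nr)^{2\alpha+(d+1)/2}\Big).
\end{equation}

\emph{The open region.} Suppose that both inequalities in (\ref{region}) are strict. If $\alpha<0$ and $\beta\geq1/2$, we can lower $\beta$ below $1/2$ without leaving the region. The above bounds then give $s_n\lesssim n^{d/2}$ in all cases. On $\{|x|<1/M\}$ we have $|x|^{2\alpha}\leq M^{-2\eta}|x|^{2(\alpha-\eta)}$, and similarly for $\beta$. For small $\eta>0$ the new exponents are still in the region. Thus Lemma \ref{lemtronc} applies with $F_M=\{|x|\geq1/M\}$, and (\ref{tcl}) holds.

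\emph{The critical line.} Suppose that $\alpha+\beta=-d/4$ and $\alpha>-(d+2)/4$, so that $\beta<1/2$. Lemma \ref{lemmoy}~(ii) gives
\[
\sigma_n^2\gtrsim n^d\int_E(|x|+1/n)^{-d}dx\asymp n^d\log n .
\]
By Proposition \ref{propharm}, it suffices to prove that $\Lambda_n^*\lesssim n^{d/2}$. If $\beta\leq0$, this follows from (\ref{puiss}) and the product bounds used for (\ref{maj1}). If $\beta>0$, it is enough to treat $g=|x_1|^{2\beta}$. Since $2\beta<-2\alpha<d$, there exist $a_1,\dots,a_d\in[0,1)$ with sum $-2\alpha$ and $a_1\geq2\beta$. Then $f\lesssim\prod|x_j|^{-a_j}$ and, for $|z_j|\leq1-1/n$,
\[
Pf(z)Pg(z)\lesssim|1-z_1|^{2\beta}\prod_j|1-z_j|^{-a_j}\leq n^{-2\alpha-2\beta}=n^{d/2}.
\]

\emph{The non-Gaussian region.} Suppose that (\ref{region}) fails. We claim that $s_n\lesssim n^{-2\alpha}\ell_n$. If $\beta<1/2$, then $\alpha+\beta<-d/4$, and the claim follows from (\ref{maj1}) or (\ref{maj2}). If $\beta\geq1/2$, then $2\alpha+1+d/2\leq0$. The last sum in (\ref{maj2}) is then bounded, and the first term is at most $n^{-2\alpha-1}\sum_{r\geq1/n}r^{2\beta-1}\lesssim n^{-2\alpha}\ell_n$.

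On the other hand, take $z_j=1-1/n$ in (\ref{Lambda}). Restrict the integral to $nx\in[0,1]^d$, $nt_j\in[2,3]$ for $j\geq2$, and $nt_1\in2\pi m+[2,3]$ with $m$ an integer in $[0,n/4]$. The oscillating factor is bounded from below on this set, so
\[
\Lambda_n\gtrsim n^{-2\alpha}\sum_{0\leq m\leq n/4}\frac1{(m+1)^2}\Big(\frac{m+1}n\Big)^{2\beta}\asymp n^{-2\alpha}\ell_n\gtrsim\sigma_n .
\]
Hence {\bf (L)} fails along every subsequence.
\end{proof}

\begin{rem}
Theorem \ref{thtcl} concerns all growing rectangles, and {\bf (C)} is not necessary for cubes alone when $d>1$. For $d=2$, $f=|x|^{2\alpha}$, $g=1/f$ and $-1<\alpha\leq-3/4$, the products $f_hg_h$ with $h_1=\pi$ are unbounded in $L^2$. So (\ref{tcl}) holds for squares, but fails for some other sequence of rectangles.
\end{rem}

\subsection{An anisotropic example in dimension $d=2$}

In the next model, $f$ has a pole at $0$ and a zero at a distant point $b$. The nature of the limit depends on whether these two points are aligned with a side of $A_n$. Distances are taken on the torus.

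\begin{prop}\label{propanis}
Let $d=2$, $\alpha,\beta\in(-1,-1/2)$, $f\asymp|x|^{2\alpha}|x-b|^{-2\beta}$ and $g=1/f$.
\begin{itemize}
\item If $b=(\pi,\pi)$, or if $b=(\pi,0)$ and $\alpha+\beta>-3/2$, then
\[
n^{-1}(Q_n-\Esp Q_n)\cvl\mathcal N(0,2).
\]
\item If $b=(\pi,0)$ and $\alpha+\beta\leq-3/2$, then $\sigma_n\asymp n^{-2\alpha-2\beta-2}$, and no subsequence of $Q_n$ is asymptotically normal.
\end{itemize}
\end{prop}

\begin{proof}
Put $\gamma=-2\alpha-2\beta-2$, $f^0=|x|^{2\alpha}\1_{\{|x|\leq1\}}$ and $g^b=|x-b|^{2\beta}\1_{\{|x-b|\leq1\}}$. Then
\begin{equation}\label{decoupe}
f\lesssim f^0+|x-b|^{-2\beta},\qquad g\lesssim|x|^{-2\alpha}+g^b .
\end{equation}
Among the four resulting pairs, one is bounded and two lie in the open region of Proposition \ref{propiso}, up to a translation. Hence $s_n(f,g)\lesssim n+s_n(f^0,g^b)$.

If $b=(\pi,\pi)$, then $D_n(x-t)$ is bounded on the product of the supports, and $s_n(f^0,g^b)\lesssim1$. If $b=(\pi,0)$, its first factor is bounded. We can then integrate out the first coordinates in (\ref{cycle}), which replaces $f^0$ and $g^b$ by functions bounded by multiples of $|x_2|^{2\alpha+1}$ and $|x_2|^{2\beta+1}$. Lemma \ref{lemmoy}~(i) in dimension one gives
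\[
s_n(f^0,g^b)\lesssim n^{1/2}\big\|(|x_2|+1/n)^{-\gamma}\big\|_{L^2}\lesssim n+n^\gamma .
\]

In the first case of the proposition, the bound $O(n)$ thus holds for the four pairs, and it persists when the exponents in (\ref{decoupe}) are slightly lowered. As in the previous proof, Lemma \ref{lemtronc} applies with $F_M=\{|x|\geq1/M,\ |x-b|\geq1/M\}$.

In the second case, $\gamma\geq1$ and $\sigma_n\lesssim n^\gamma$. Take $z=(0,1-1/n)$ in (\ref{Lambda}). Restrict $x$ to $[0,1/n]^2$, and $t$ to a square of side $1/n$, at distance $O(1/n)$ from $b$, on which $nt_j\in[2,3]$ modulo $2\pi$. This gives $\Lambda_n\gtrsim n^{-2\alpha-1}n^{-2\beta-1}=n^\gamma$. Since $\Lambda_n\lesssim\lambda_n\leq\sigma_n$, we get $\Lambda_n\asymp\sigma_n\asymp n^\gamma$, and Theorem \ref{thmain} applies.
\end{proof}

\subsection{Two irregular examples in dimension $d=1$}

We finally show that the order of the variance does not determine the nature of the limit, even for time series. The first example also shows that the convergence required in {\bf (C)} does not follow from the boundedness.

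\begin{prop}\label{propirreg}
Let $d=1$, $f(x)=|x|^{\varepsilon(x)/4}$ and $g=1/f$.
\begin{itemize}
\item If $\varepsilon(x)=\sgn\sin(\log|x|)$, then $\sigma_n^2\asymp n$, and no subsequence of $Q_n$ is asymptotically normal.
\item If $\varepsilon(x)=\sgn\sin(1/|x|)$, then $\sigma_n^2\asymp n\log n$, and $Q_n$ is asymptotically normal.
\end{itemize}
\end{prop}

\begin{proof}
In both cases $f+g\lesssim|x|^{-1/4}$. Together with the Cauchy--Schwarz inequality, this gives $1\leq f_h(x)g_h(x)\lesssim(|x|+h)^{-1/2}$.

In the first case, $f_h(x)g_h(x)\lesssim1$ unless $|x|\leq2h$ or $x$ is within distance $h$ of a jump of $\varepsilon$. The jumps form two geometric sequences, so $\int(f_hg_h)^2$ is bounded and $\sigma_n^2\asymp n$ by Lemma \ref{lemmoy}. Each sign of $\varepsilon$ occupies at least a fixed proportion of $[0,h]$, so $f_h(0)g_h(0)\gtrsim h^{-1/2}$. Lemma \ref{lemmoy}~(ii) gives $\lambda_n\gtrsim\sqrt n$, and we conclude by (\ref{critere}).

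In the second case, each sign occupies at least a fixed proportion of $[x-h,x+h]$ when $2h\leq|x|\leq c\sqrt h$, for a small constant $c>0$. There $f_h(x)g_h(x)\asymp|x|^{-1/2}$. Hence $\int(f_hg_h)^2\asymp\log(1/h)$ as $h\to0$, and $\sigma_n^2\asymp n\log n$ by Lemma \ref{lemmoy}. By (\ref{puiss}), $\Lambda_n^*\lesssim\sqrt n$, so Proposition \ref{propharm} applies.
\end{proof}

\end{document}
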